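# Adaptive linear-quadratic control with adversarially corrupted measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the control of an unknown stable linear system with $n$ states and $m\le n$ inputs when an adaptive adversary replaces $o$ of the $T$ state measurements by arbitrary vectors. We give a polynomial-time policy with expected regret
$$O\big(m\sqrt{nT}+n^2\log T+n\,o\log(eT/o)\big).$$
We also show that corruption costs order $o\,(m+\log(eT/o))$ even when the system is known. In fixed dimension, the minimax regret is therefore of exact order $\sqrt T+o\log(eT/o)$. When $m\asymp n$, the dependence on the dimension is optimal up to logarithmic factors. If $o$ is unknown, every policy with regret $O(\sqrt T)$ on clean data can be forced to pay order $\min\{T,o^2/\sqrt T\}$, and our policy attains this trade-off up to logarithms. The main tool is a causal spectral clipping of the residuals. It lets us control the system with a model that is accurate only in the Frobenius norm.

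## 1 Introduction

The linear-quadratic regulator (LQR) is the basic model of learning to control with continuous states. A controller acts on a linear system with unknown matrices, and its regret is its cost in excess of that of the optimal controller. A line of work [1–4] led to the result of Simchowitz and Foster [5] that the optimal regret is $m\sqrt{nT}$, up to logarithmic factors and lower-order terms.

This theory assumes that every state is measured correctly. If one measurement can be arbitrary, any nonzero linear feedback has unbounded regret. Outliers are well understood in regression, but feedback makes them harder to handle. A false measurement affects the estimate of the system, the next input, and all data collected afterwards.

We ask for the minimax regret when $o$ measurements are corrupted, with four requirements.

- **(a) A strong adversary.** It sees the true states and past inputs, chooses when to act, and reports vectors of any size.
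- **(b) A sharp rate.** We want the exact dependence on $T$ and $o$, including the logarithm.
- **(c) High dimensions.** The policy should run in polynomial time and keep the optimal uncorrupted rate. An outlier should cost about as much as one time step, which is order $n$.
- **(d) An unknown budget.** We want to know what is lost when $o$ is not given.

Section 2 describes the model and the policy. Section 3 compares the results with earlier work, Section 4 states them, and Section 5 lists what remains open. The proofs follow the references.

## 2 Framework

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. The projection of $v$ onto the Euclidean ball of radius $\rho$ is $[v]_\rho$.

### 2.1 Control with corrupted measurements

The state $x_t\in\mathbb R^n$ and the input $u_t\in\mathbb R^m$, with $m\le n$, obey
$$x_1=w_0,\qquad x_{t+1}=Ax_t+Bu_t+w_t,$$
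where the $w_t$ are i.i.d. $\mathcal N(0,I)$. The matrix $\theta=[A\ \ B]$ is unknown.

**Assumption 1 (System).** For a known $\kappa\ge2$, the known cost matrices satisfy $I\preceq Q,R\preceq\kappa I$, and $\theta$ belongs to
$$\Theta:=\Big\{[A\ \ B]:\ \|B\|\le\kappa,\ \ \sum_{j\ge0}A^j(A^j)^\top\preceq\kappa I\Big\}.$$

**Assumption 2 (Contamination).** At time $t$, a possibly randomized adversary chooses the measurement $y_t\in\mathbb R^n$. It knows $\theta$, the policy, $x_t$ and the whole past, but no future randomness. Almost surely, $y_t\ne x_t$ for at most $o$ times $t\le T$. The policy then chooses $u_t$ from $y_1,\dots,y_t$ and its own randomness.

Let $P$ be the stabilizing solution of the Riccati equation. The optimal gain and closed loop are
$$K=-(R+B^\top PB)^{-1}B^\top PA,\qquad F=A+BK.$$
The optimal average cost with correct measurements is $\operatorname{tr}P$. The regret is computed on the true states:
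$$\mathrm{Reg}_T:=\mathbb E\sum_{t=1}^T\big(x_t^\top Qx_t+u_t^\top Ru_t\big)-T\operatorname{tr}P .$$

**Remark 1.** Open-loop stability cannot simply be dropped. Take $n=m=1$, $A=2$, $B=1$, and let the adversary report $y_t=0$ for $t\le o$. The first $o$ inputs are then independent of $w_0$, so $\mathbb Ex_o^2\ge4^{o-1}$, even if the system is known.

### 2.2 Causal spectral clipping

**Definition 1.** Given vectors $r_1,\dots,r_N\in\mathbb R^n$, set $S_0=0$ and
$$\omega_t:=\Pi_tr_t,\qquad S_t:=S_{t-1}+\omega_t\omega_t^\top .$$
Here $\Pi_t$ is the orthogonal projection onto the span of the eigenvectors of $S_{t-1}$ with eigenvalue at most $128N$.

Thus a direction is switched off once it has received more energy than Gaussian noise could explain.

### 2.3 The policy

The policy has one integer parameter $b\ge1$, a guess for $o$. It does not use $T$. Time is divided into epochs of lengths $N=2^i(n+b)$, $i=0,1,\dots$. In an epoch of length $N$, put
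$$\ell:=\log(eN/b),\qquad \sigma^2:=\sqrt{n/N}+b/N,\qquad \rho^2:=9\kappa(n+\ell).$$
Number its steps $t=1,\dots,N$, so that $y_{N+1}$ is the first measurement of the next epoch. The epoch starts with a model $\hat\theta=[\hat A\ \ \hat B]\in\Theta$, equal to $0$ in the first epoch. Let $\hat K$ and $\hat F$ be the optimal gain and closed loop of this model.

**Control.** Draw $\eta_t$ uniformly from $\{-\sigma,\sigma\}^m$. Starting from $\xi_1=0$, set
$$u_t=\hat K\xi_t+\eta_t,\qquad r_t=[\,y_{t+1}-\hat Ay_t-\hat Bu_t\,]_\rho,\qquad \xi_{t+1}=\hat F\xi_t+\omega_t,$$
where $\omega_t$ is the spectral clipping of $r_t$.

**Estimation.** Let $\bar y_t=[y_t]_{C_1\rho}$, where $C_1$ depends only on $\kappa$ and is fixed in (9). The next model $\hat\theta^+=[\hat A^+\ \ \hat B^+]$ is computed in three steps.

1. $\hat B^+$ is the Frobenius projection of $\tilde B=(\sigma^2N)^{-1}\sum_{t\le N}\bar y_{t+1}\eta_t^\top$ onto $\{\|B'\|\le\kappa\}$.
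2. $\tilde A$ minimizes $\sum_{t\le N}\|\bar y_{t+1}-\hat B^+u_t-A'\bar y_t\|^2$ over $\|A'\|\le\kappa$.
3. $\hat A^+=YX^{-1}$, where $(X,Y)$ minimizes $\|Y-\tilde AX\|_F$ subject to
$$X\preceq\kappa I,\qquad\begin{bmatrix}X-I&Y\\ Y^\top&X\end{bmatrix}\succeq0 .$$

The policy computes one eigendecomposition per step. In each epoch it solves a Riccati equation and three convex programs of polynomial size.

## 3 Contributions and related work

### 3.1 Adaptive control

Without corruption, [5] proves the upper bound $\tilde O(m\sqrt{nT}+n^2)$ and, for large $T$, the lower bound $\tilde\Omega(m\sqrt{nT})$. For stable systems, Theorem 1 keeps this rate and adds only $n\,o\log(eT/o)$ for the outliers. We know of no earlier regret bound under Assumption 2.

The closest results come from non-stochastic control [7, 8], where $\sqrt T$ regret is possible with adversarial measurement noise. That noise is bounded and oblivious to the controller's exploration, and the benchmark is a linear controller exposed to the same noise. Our adversary is unbounded and reacts to the exploration, and our benchmark sees the true state.

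### 3.2 Corrupted data in dynamical systems and bandits

For known dynamics, [9] treats attacks on a subset of sensors and [10] treats filtering with corruptions at random times. Identification from attacked or corrupted trajectories is studied in [11, 12]. These works do not bound the regret of a controller that must also learn.

In linear bandits, a known corruption budget has a linear cost, while an unknown budget is more expensive [13, 14]. Theorem 3 gives the corresponding trade-off for the LQR. Theorem 2 exhibits a different cost, which has nothing to do with learning: the adversary can hide the largest disturbances from the controller.

### 3.3 Comments on the proofs

The exploration is weak and is spread over all time steps, so the adversary cannot erase it. Its effectiveness rests on the fact that no small set of times carries much of the exploration energy in any one direction (Lemma 6). This is a version of the incoherence inequality of Dalalyan and Thompson [15], with the dependence $o\log(eN/o)$ of Thompson [16]. It makes the squared error in $B$ quadratic in the number of outliers. A bound linear in that number would lead to regret of order $\sqrt{oT}$.

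The main difficulty is the dimension. Outliers of norm $\sqrt n$ survive clipping, and $o$ of them can move an empirical second moment by $on/N$ in operator norm. Our estimates are therefore accurate only in Frobenius norm. The usual analyses of certainty equivalence need a small operator-norm error, to ensure that the estimated gain stabilizes the true system [4–6]. Spectral clipping removes this need. It bounds the energy fed back in every direction, at a cost proportional to the error already present in the residuals (Lemma 5).

Driving a simulated system by projected residuals is a form of internal model control [18]. Projections of this kind are used for actuator saturation in [19]. Detecting outliers through large eigenvalues is the principle of the filter in [17]. Step 3 of the estimation is the convex parametrization of stable matrices of Lacy and Bernstein [20].

## 4 Formal results

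**Theorem 1 (Upper bound).** Grant Assumptions 1 and 2. For all $T\ge b\ge1$ and all $o\ge0$, the policy of Section 2.3 satisfies
$$\mathrm{Reg}_T\le C\Big\{m\sqrt{nT}+n^2\log\big(e+\tfrac Tn\big)+n\Big(b+\frac{o^2}b\Big)\log\frac{eT}b\Big\},$$
where $C$ depends only on $\kappa$. For $1\le o\le T$ and $b=o$, the last term is $2n\,o\log(eT/o)$.

In the remaining statements $Q=R=I$, and $c>0$ is an absolute constant.

**Theorem 2 (The price of corruption).** Let $1\le o\le T$. There are a system in $\Theta$ and an adversary against which every policy, even one that knows the system and $o$, has
$$\mathrm{Reg}_T\ge c\,o\Big(m+\log\frac{eT}o\Big)-4n .$$

**Theorem 3 (The price of an unknown budget).** Let $T\ge10$ and $0\le o\le T$. Suppose that a policy has regret at most $R_0\ge0$ on the system $[I/2\ \ 0]$ without corruption. Then, for some system in $\Theta$ and some adversary with budget $o$,
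$$\mathrm{Reg}_T\ge c\min\Big\{T,\ \frac{T+o^2}{R_0+n}\Big\}-4n .$$

**Corollary 4.** Fix $n$, $m$ and $\kappa$. For all large $T$, uniformly in $1\le o\le T$,
$$\inf_{\text{policy}}\ \sup_{\theta\in\Theta,\ \text{adversary}}\mathrm{Reg}_T\ \asymp\ \sqrt T+o\log\frac{eT}o .$$

When $m\asymp n$ and $T\ge n$, Theorem 1 gives $\sqrt{n^3T}+n\,o\log(eT/o)$. The first term matches the lower bound of [5]. The second matches Theorem 2 up to the factor $\log(eT/o)$.

In fixed dimension, the choice $b\asymp\sqrt T/\log T$ gives regret $O(\sqrt T+o^2\log^2T/\sqrt T)$ for all $o$ simultaneously. By Theorem 3, no policy with $O(\sqrt T)$ regret on clean data improves on this beyond the logarithms. In particular, order $T^{3/4}$ corruptions force every such policy into linear regret.

## 5 Discussion

In fixed dimension, the optimal excess cost per step is of order $T^{-1/2}+\epsilon\log(e/\epsilon)$, where $\epsilon=o/T$. The second term is already necessary for a known system. Learning and robustness thus have additive costs, provided the budget is known.

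Two gaps remain in high dimensions. The corruption term lies between $o(m+\log(eT/o))$ and $n\,o\log(eT/o)$, so it is not determined when $m\ll n$, and a logarithm is undetermined when $m\asymp n$. Also, Theorem 3 does not identify how the trade-off depends on the dimension. Partially observed systems, and unstable systems with a limit on consecutive corruptions, are natural next cases.

---

# Supplementary material

## 6 Basic notation

In Section 7, $a\lesssim a'$ means $a\le Ca'$ with $C$ depending only on $\kappa$. A square matrix $G$ is called *stable* if $\|G^j\|\lesssim\gamma^j$ for some $\gamma<1$ depending only on $\kappa$. For symmetric $M$, its positive part is $M_+$. We write $z_t=(x_t,u_t)$ and $e_t=u_t-Kx_t$.

Let $\mathcal F_t$ be generated by everything up to and including $y_t$. Then $w_t$, $\eta_t$ and $\mathcal F_t$ are independent.

The Riccati equation gives, for all $x$ and $u$,
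$$x^\top Qx+u^\top Ru+(Ax+Bu)^\top P(Ax+Bu)=x^\top Px+(u-Kx)^\top(R+B^\top PB)(u-Kx).$$
Summing along the trajectory shows that any policy with finite expected cost satisfies
$$\mathrm{Reg}_T=\mathbb E\sum_{t=1}^Te_t^\top(R+B^\top PB)e_t+\operatorname{tr}P-\mathbb E\,x_{T+1}^\top Px_{T+1}.\tag{1}$$
The last expectation is at least $\operatorname{tr}P$, because $x_{T+1}$ contains the independent term $w_T$.

## 7 Proof of Theorem 1

### 7.1 Deterministic bounds

**Lemma 1.** Let $G$ be stable, $h_1=0$ and $h_{t+1}=Gh_t+v_t$. With $t$ ranging over $1,\dots,N$,
$$\max_t\|h_t\|\lesssim\max_t\|v_t\|,\qquad\sum_t\|h_t\|^2\lesssim\sum_t\|v_t\|^2,\qquad\Big\|\sum_th_th_t^\top\Big\|\lesssim\Big\|\sum_tv_tv_t^\top\Big\| .$$

*Proof.* Write $h_t=\sum_jG^jv_{t-1-j}$ and apply the triangle inequality to the sum over $j$. For the last claim, apply it to the $\ell_2$-norm of the sequence $(\langle a,h_t\rangle)_t$, for each unit vector $a$. ∎

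We will also use the elementary bound
$$\sum_t\|Dv_t\|^2\le\|D\|_F^2\,\Big\|\sum_tv_tv_t^\top\Big\| .\tag{2}$$

**Lemma 2.** For $\theta\in\Theta$, the matrices $A$ and $F$ are stable and $\|P\|+\|K\|\lesssim1$. For $\theta,\hat\theta\in\Theta$,
$$\|K-\hat K\|_F\lesssim\|\theta-\hat\theta\|_F .$$

*Proof.* The matrix $X=\sum_jA^j(A^j)^\top$ satisfies $I\preceq X\preceq\kappa I$ and $AXA^\top=X-I\preceq(1-1/\kappa)X$. So $A$ is stable and $\|A\|\le\kappa$. Comparison with the zero input gives $P\preceq\sum_j(A^j)^\top QA^j$, hence $\|P\|\lesssim1$. The identity $P=Q+K^\top RK+F^\top PF$ then bounds $K$. It also gives $F^\top PF\preceq(1-1/\|P\|)P$ with $P\succeq I$, so $F$ is stable.

Put $\Delta=\theta-\hat\theta$, $E=\Delta\left[\begin{smallmatrix}I\\K\end{smallmatrix}\right]$ and $\hat E=\Delta\left[\begin{smallmatrix}I\\\hat K\end{smallmatrix}\right]$. We have $P=Q+A^\top PF$ and $RK=-B^\top PF$. Substituting $A=\hat F-B\hat K+\hat E$ gives
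$$P=Q+\hat K^\top RK+\hat F^\top PF+\hat E^\top PF .$$
Exchange the two systems, transpose, and subtract. This yields
$$P-\hat P=\hat F^\top(P-\hat P)F+\hat E^\top PF+\hat F^\top\hat PE .$$
Since $F$ and $\hat F$ are stable, iteration gives $\|P-\hat P\|_F\lesssim\|\Delta\|_F$. In the formula for $K$, all factors have bounded operator norm and $R+B^\top PB\succeq I$. Replacing the factors one at a time proves the last claim. ∎

**Lemma 3.** The model $\hat\theta^+$ belongs to $\Theta$, and $\|\hat A^+-A\|_F\le(1+\kappa)\|\tilde A-A\|_F$.

*Proof.* The constraints of Step 3 imply $X\succeq I$ and, by the Schur complement, $X\succeq I+\hat A^+X(\hat A^+)^\top$. Iterating gives $\sum_j(\hat A^+)^j((\hat A^+)^j)^\top\preceq X\preceq\kappa I$. With $X_0=\sum_jA^j(A^j)^\top$, the pair $(X_0,AX_0)$ is feasible. Therefore
$$\|\hat A^+-\tilde A\|_F\le\|Y-\tilde AX\|_F\le\|(A-\tilde A)X_0\|_F\le\kappa\|A-\tilde A\|_F .\qquad∎$$

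### 7.2 Properties of the noise and of the exploration

**Lemma 4.** Let $v_1,\dots,v_s\in\mathbb R^d$ satisfy $\mathbb E[e^{\langle a,v_t\rangle^2/4}\mid v_1,\dots,v_{t-1}]\le\sqrt2$ for every $t$ and every unit vector $a$. Then
$$\mathbb E\exp\Big(\tfrac18\Big\|\sum_tv_tv_t^\top\Big\|\Big)\le9^d\,2^{s/2}.$$

*Proof.* The unit sphere has a $1/4$-net of size at most $9^d$. The norm is at most twice the maximum of $\sum_t\langle a,v_t\rangle^2$ over this net. Bound the maximum of the exponentials by their sum and condition successively. ∎

The hypothesis holds for a standard Gaussian vector multiplied by a predictable orthogonal projection. It also holds for independent uniform sign vectors, as one sees from $e^{y^2/4}=\mathbb Ee^{gy/\sqrt2}$ with $g\sim\mathcal N(0,1)$.

**Lemma 5 (Spectral clipping).** Let $N\ge n$. Suppose that $r_t$ is $\mathcal F_{t+1}$-measurable and $\|r_t\|\le\rho$. Then
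$$\|S_N\|\le128N+\rho^2\qquad\text{and}\qquad\mathbb E\sum_{t=1}^N\|\omega_t-w_t\|^2\le1+2\,\mathbb E\sum_{t=1}^N\|r_t-w_t\|^2 .$$

*Proof.* The matrix $S_{t-1}$ is block diagonal with respect to the range and kernel of $\Pi_t$. Adding $\omega_t\omega_t^\top$ changes only the block on the range, whose norm was at most $128N$. The first claim follows by induction.

For the second, let
$$G=\sum_t\Pi_tw_tw_t^\top\Pi_t,\qquad V=\sum_t\|r_t-w_t\|^2 .$$
Since $\omega_t=\Pi_tw_t+\Pi_t(r_t-w_t)$, we have $S_N\preceq2G+H$ for a matrix $H\succeq0$ with $\operatorname{tr}H\le2V$. Hence
$$\operatorname{tr}(S_N-64N I)_+\le n\,(2\|G\|-64N)_++2V .$$
The projection $\Pi_t$ is $\mathcal F_t$-measurable, so Lemma 4 gives $\mathbb Ee^{\|G\|/8}\le e^{3N}$. Using $y_+\le16e^{y/16}$, the first term on the right has expectation at most $16ne^{-N}\le6$.

Let $k_t$ be the dimension of the kernel of $\Pi_t$. Since $S_{t-1}\preceq S_N$, the matrix $S_N$ has at least $k_t$ eigenvalues above $128N$. So $64N\,k_t\le\operatorname{tr}(S_N-64NI)_+$, and
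$$\mathbb E\sum_t\|(I-\Pi_t)w_t\|^2=\sum_t\mathbb Ek_t\le\frac{6+2\,\mathbb EV}{64}.$$
Finally, $\|\omega_t-w_t\|^2\le\|r_t-w_t\|^2+\|(I-\Pi_t)w_t\|^2$. ∎

**Lemma 6 (Incoherence).** For an integer $1\le s\le N$, let
$$\Gamma=\sigma^{-2}\max_{|\mathcal S|\le s}\Big\|\sum_{t\in\mathcal S}\eta_t\eta_t^\top\Big\|,\qquad\bar\Gamma=24\big(m+s\log(eN/s)\big),$$
where $\mathcal S$ ranges over subsets of $\{1,\dots,N\}$. Then $\Gamma\le sm$ and $\mathbb E(\Gamma-\bar\Gamma)_+\le8/N$.

*Proof.* The first claim holds because $\|\eta_t\|^2=\sigma^2m$. The maximum is attained on a set of size $s$. Summing Lemma 4 over these sets gives
$$\mathbb Ee^{\Gamma/8}\le\binom Ns9^m2^{s/2}\le\exp\big(3m+2s\log(eN/s)\big).$$
Hence $\mathbb E(\Gamma-\bar\Gamma)_+\le8e^{-s\log(eN/s)}\le8/N$. ∎

### 7.3 Analysis of one epoch

Fix an epoch and number its steps as in Section 2.3. Let $J$ be the number of corrupted measurements among $y_1,\dots,y_{N+1}$. Since $N\ge n+b$ and $\ell\le\log(eN)\le2\sqrt N$,
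$$\sigma^2\le2,\qquad\max\{n,b\}\le\sigma^2N,\qquad\rho^2\lesssim\sigma^2N .\tag{3}$$
If $g$ is a centered Gaussian vector in $\mathbb R^n$ with covariance at most $\kappa I$, then $\mathbb P(\|g\|>\sqrt{\kappa n}+y)\le e^{-y^2/(2\kappa)}$. Integrating this tail gives
$$\mathbb E(\|g\|-\rho)_+^2\le2\kappa e^{-2(n+\ell)}\lesssim e^{-n}(b/N)^2 .\tag{4}$$

By Lemma 3, every model used by the policy lies in $\Theta$. Lemmas 1, 2 and 5 therefore give, on every sample path,
$$\Big\|\sum_{t\le N}\xi_t\xi_t^\top\Big\|\lesssim N,\qquad\max_{t\le N}\|u_t\|\lesssim\rho .\tag{5}$$
Let $x_t^\circ$ be the trajectory driven by the same noise with zero input since the start of the game. It is centered Gaussian with covariance at most $\kappa I$. The radii increase from one epoch to the next, so (5) and Lemma 1 give
$$\|x_t-x_t^\circ\|\lesssim\rho\qquad(1\le t\le N+1).\tag{6}$$
In particular, $\mathbb E\|x_1\|^2\lesssim\rho^2\lesssim\sigma^2N$.

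**Lemma 7.** Let $D$ be an $\mathcal F_1$-measurable matrix with $\|D\|\lesssim1$. Then
$$\mathbb E\sum_{t\le N}\|Dz_t\|^2\lesssim N\,\mathbb E\|D\|_F^2+\sigma^2mN .\tag{7}$$
In particular,
$$\mathbb E\sum_{t\le N}\|z_t\|^2\lesssim nN .\tag{8}$$

*Proof.* By linearity, $z_t=z_t^w+z_t^\xi+z_t^r$. The three terms are generated, respectively, by the noise $w_1,w_2,\dots$, by the inputs $\hat K\xi_t$, and by $x_1$ together with the inputs $\eta_t$.

The first term is centered, is independent of $\mathcal F_1$, and has covariance at most $\kappa I$. The second satisfies $\|\sum_tz_t^\xi(z_t^\xi)^\top\|\lesssim N$, by (5) and Lemma 1. Using (2), these two terms contribute at most a constant times $N\,\mathbb E\|D\|_F^2$. For the third, Lemma 1 gives $\sum_t\|z_t^r\|^2\lesssim\|x_1\|^2+\sigma^2mN$. This proves (7), and $D=I$ gives (8). ∎

**Proposition 1 (Control).** With $\Delta=\theta-\hat\theta$,
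$$\mathbb E\sum_{t\le N}\|e_t\|^2\lesssim\mathcal B:=N\,\mathbb E\|\Delta\|_F^2+\sigma^2mN+\rho^2\,\mathbb EJ .$$

*Proof.* If $y_t$ and $y_{t+1}$ are both correct, then $r_t=[w_t+\Delta z_t]_\rho$. Projections are nonexpansive, so
$$\|r_t-w_t\|\le\|\Delta z_t\|+(\|w_t\|-\rho)_+ .$$
At the remaining times, of which there are at most $2J$, we have $\|r_t-w_t\|\le2\rho+(\|w_t\|-\rho)_+$. Now apply (7) with $D=\Delta$, together with (3) and (4). This gives $\mathbb E\sum_t\|r_t-w_t\|^2\lesssim\mathcal B$. By Lemma 5,
$$\mathbb E\sum_t\|\omega_t-w_t\|^2\lesssim\mathcal B .$$

The difference $d_t=x_t-\xi_t$ satisfies $d_1=x_1$ and
$$d_{t+1}=Ad_t+\Delta\begin{bmatrix}I\\\hat K\end{bmatrix}\xi_t+B\eta_t+(w_t-\omega_t).$$
Lemma 1, (2) and (5) give $\mathbb E\sum_t\|d_t\|^2\lesssim\mathcal B$. Finally,
$$e_t=(\hat K-K)\xi_t+\eta_t-Kd_t .$$
By (2), (5) and Lemma 2, the first term satisfies $\sum_t\|(\hat K-K)\xi_t\|^2\lesssim N\|\Delta\|_F^2$. The other two are already bounded. ∎

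The constant in (6) does not depend on $C_1$, because the models lie in $\Theta$ whatever $C_1$ is. We may therefore fix $C_1$, depending only on $\kappa$, so that
$$\|x_t-x_t^\circ\|\le(C_1-1)\rho .\tag{9}$$

**Proposition 2 (Estimation).**
$$N\,\mathbb E\|\hat\theta^+-\theta\|_F^2\lesssim m\sqrt{nN}+mb+n^2+n\ell\Big(1+\frac ob\Big)\mathbb EJ .$$

*Proof.* Put $a_t=\bar y_t-x_t$ and $\nu_t=(\|x_t^\circ\|-\rho)_+$. By (9), $\|a_t\|\le\nu_t$ when $y_t$ is correct, and $\|a_t\|\le2C_1\rho+\nu_t$ otherwise. So we can write $a_t=a_t'+a_t''$, where
$$\|a_t'\|\le2C_1\rho\,\mathbf 1\{y_t\ne x_t\},\qquad\|a_t''\|\le\nu_t .$$
By (4),
$$\mathbb E\sum_{t\le N+1}\|a_t\|^2\lesssim\rho^2\,\mathbb EJ+b .\tag{10}$$

*The input matrix.* We have
$$\sigma^2N(\tilde B-B)=\sum_t\big(x_{t+1}\eta_t^\top-\sigma^2B\big)+\sum_ta''_{t+1}\eta_t^\top+\sum_ta'_{t+1}\eta_t^\top .$$
We bound the three sums in turn.

The first is a martingale, since $\mathbb E[x_{t+1}\eta_t^\top\mid\mathcal F_t]=\sigma^2B$. Its mean squared Frobenius norm is at most $\sigma^2m\sum_t\mathbb E\|x_{t+1}\|^2$, which is $\lesssim\sigma^2mnN$ by (8).

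The second has norm at most $\sigma\sqrt m\sum_t\nu_{t+1}$. By (4) and Minkowski's inequality, its mean square is $\lesssim\sigma^2b^2$.

The third has at most $s:=\min\{N,\max\{o,b\}\}$ nonzero terms. With $\Gamma$ as in Lemma 6,
$$\Big\|\sum_ta'_{t+1}\eta_t^\top\Big\|_F^2\le\sigma^2\Gamma\sum_t\|a'_{t+1}\|^2\lesssim\sigma^2\rho^2J\,\Gamma .$$
Since $s\ge b$, we have $\log(eN/s)\le\ell$. Since $J\le N+1$, Lemma 6 then gives
$$\mathbb E[J\Gamma]\lesssim\big(m+s\min\{m,\ell\}\big)\mathbb EJ+1 .$$

Divide the three bounds by $\sigma^4N$. Use (3), $s/b\le1+o/b$ and $\rho^2\min\{m,\ell\}\lesssim n\ell$. Projection does not increase the error, so
$$N\,\mathbb E\|\hat B^+-B\|_F^2\lesssim\frac{mn}{\sigma^2}+b+n\ell\Big(1+\frac ob\Big)\mathbb EJ .\tag{11}$$

*The state matrix.* Let $D=\tilde A-A$, so that $\|D\|\le2\kappa$. We have
$$\bar y_{t+1}-\hat B^+u_t-A\bar y_t=w_t+h_t,\qquad h_t:=(B-\hat B^+)u_t+a_{t+1}-Aa_t .$$
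Since $A$ is feasible in Step 2,
$$\sum_t\|D\bar y_t\|^2\le2\sum_t\langle w_t+h_t,D\bar y_t\rangle .$$
Put $M_1=\sum_tw_t\bar y_t^\top$. Young's inequality and $x_t=\bar y_t-a_t$ give
$$\sum_t\|Dx_t\|^2\lesssim\|D\|_F\|M_1\|_F+\sum_t\|h_t\|^2+\sum_t\|a_t\|^2 .\tag{12}$$

For a lower bound, expand $x_{t+1}=\theta z_t+w_t$ and drop the terms $\|D\theta z_t\|^2$. This gives
$$\sum_{t=2}^N\|Dx_t\|^2\ge(N-1)\|D\|_F^2-2\kappa\|D\|_F\|M_2\|_F,\tag{13}$$
where
$$M_2=\sum_{t<N}\big(2\theta z_tw_t^\top+w_tw_t^\top-I\big).$$
Both $M_1$ and $M_2$ are sums of martingale differences. By (8),
$$\mathbb E\|M_1\|_F^2+\mathbb E\|M_2\|_F^2\lesssim n^2N+n\,\mathbb E\sum_t\|a_t\|^2 .$$
Moreover, (2) and (5) give, on every sample path,
$$\sum_t\|(B-\hat B^+)u_t\|^2\lesssim N\|B-\hat B^+\|_F^2+\sigma^2mN .$$

Combine (12) and (13), and absorb the factors $\|D\|_F$ by Young's inequality. Taking expectations and using (10) and $N\ge\max\{n,2\}$, we obtain
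$$N\,\mathbb E\|D\|_F^2\lesssim n^2+N\,\mathbb E\|\hat B^+-B\|_F^2+\sigma^2mN+\rho^2\,\mathbb EJ .$$
It remains to use (11), Lemma 3, and the relations
$$mn/\sigma^2\le m\sqrt{nN},\qquad\sigma^2mN=m\sqrt{nN}+mb,\qquad\rho^2\lesssim n\ell .\qquad∎$$

### 7.4 Summation over the epochs

Let $L=\log(eT/b)$. Let $I$ be the number of epochs that start no later than $T$, with lengths $N_i$ and corruption counts $J_i$. Complete the last epoch, with no corruption after time $T$. By (1) and Lemma 2, the regret is at most a constant times $\mathbb E\sum\|e_t\|^2$, summed over these $I$ epochs.

Each measurement is counted in at most two epochs, so $\sum_iJ_i\le2o$. The lengths double, so
$$N_i\le2T+n,\qquad I\lesssim\min\{L,\ \log(e+T/n)\},\qquad\sum_i\sqrt{nN_i}\lesssim\sqrt{nT}+n .$$
In every epoch, $\rho^2\lesssim n+L\lesssim nL$.

Apply Proposition 1 to each epoch. In the first, $N_0\|\theta\|_F^2\lesssim n(n+b)$. In each later epoch, bound the model error by Proposition 2 for the preceding epoch. That epoch is half as long and ends before time $T$, so it has $\ell\le L$. Summing gives
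$$\mathrm{Reg}_T\lesssim m\sqrt{nT}+I(n^2+nb)+nL\Big(o+\frac{o^2}b\Big).$$
Since $2o\le b+o^2/b$, Theorem 1 follows. ∎

## 8 Proofs of the lower bounds

Let $Q=R=I$ and $A=I/2$. Let $B$ be an $n\times m$ diagonal matrix with entries in $[0,1/4]$. Then $\theta\in\Theta$. We may assume that the policy has finite expected cost.

The Riccati equation splits into scalar equations. A coordinate with input coefficient $\beta$ has value $p\in[1,4/3]$, gain $-\beta p/(2(1+\beta^2p))$ and closed loop $1/(2(1+\beta^2p))$. Hence $K$ is diagonal, and
$$|K_{jj}|\ge B_{jj}/3,\qquad\|F\|\le\tfrac12,\qquad\|P\|\le\tfrac43 .$$

Write $\mathcal D=\mathbb E\sum_{t\le T}\|e_t\|^2$. From $x_{t+1}=Fx_t+Be_t+w_t$ and the Cauchy–Schwarz inequality,
$$\mathbb E\|x_{T+1}\|^2\le2\big(\tfrac43n+\tfrac1{12}\mathcal D\big).$$
Substituting in (1) gives
$$\mathrm{Reg}_T\ge\tfrac34\mathcal D-4n .\tag{14}$$

### 8.1 Proof of Theorem 2

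Take $B_{jj}=1/4$ for all $j\le m$. Let $w_t'$ consist of the first $m$ coordinates of $w_t$, and choose $q$ so that
$$\mathbb P(\|w_t'\|^2\ge q)=\frac o{2T}.$$
Then $q$ is at least the median of $\chi^2_m$ and at least the upper $o/(2T)$-quantile of $\chi^2_1$. Therefore $q\ge c\,(m+\log(eT/o))$.

The adversary reports $y_t=0$ at the first $o$ times $t$ at which $\|w'_{t-1}\|^2\ge q$, and is truthful otherwise. Let $\mathcal C_t$ be the event that it acts at time $t$. Let $u_t^0$ be the input that the policy would choose after seeing $y_t=0$. On $\mathcal C_t$,
$$e_t=\big(u_t^0-K(x_t-w_{t-1})\big)-Kw_{t-1}.$$
The term in parentheses is determined by the past and the policy's randomness, which are independent of $w_{t-1}$. Given these, the indicator of $\mathcal C_t$ is an even function of $w_{t-1}$. The cross term thus has mean zero, and
$$\mathbb E\big[\mathbf 1_{\mathcal C_t}\|e_t\|^2\big]\ge\mathbb E\big[\mathbf 1_{\mathcal C_t}\|Kw_{t-1}\|^2\big]\ge\frac q{144}\,\mathbb P(\mathcal C_t).$$

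The number of times the adversary acts is $\min\{o,Z\}$, where $Z$ is binomial with mean $o/2$. Since $\min\{o,Z\}\ge Z-Z^2/(4o)$, its expectation is at least $o/4$. Hence $\mathcal D\ge qo/576$, and (14) completes the proof. ∎

### 8.2 Proof of Theorem 3

Let $\mathbb P_0$ be the law of the trajectory for $B=0$ without corruption, and let $U=\mathbb E_0\sum_{t\le T}\|u_t\|^2$. For this system $K=0$ and $\mathcal D=U$, so (14) gives
$$U\le\tfrac43(R_0+4n).\tag{15}$$
Consider the system whose only nonzero entry of $B$ is
$$B_{11}=\beta:=\frac14\min\Big\{1,\ \frac{\max\{1,o/\sqrt T\}}{\sqrt U}\Big\},$$
with $\beta=1/4$ if $U=0$.

*Step 1: the adversary hides $\beta$.* We show that, for some adversary with budget $o$, the law of $(u_1,\dots,u_T)$ is within total variation $1/4$ of its law under $\mathbb P_0$.

If $o\le\sqrt T$, no corruption is needed. The Kullback–Leibler divergence of $\mathbb P_0$ from the new law is at most $\beta^2U/2\le1/32$, and Pinsker's inequality applies.

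If $o>\sqrt T$, first ignore the budget. The adversary reports $y_1=x_1$ and always reports coordinates $2,\dots,n$ truthfully. Given the past, the first coordinate of $x_{t+1}$ has law $\mathcal N(x_{t,1}/2+\beta u_{t,1},1)$. The adversary draws $y_{t+1,1}$, conditionally on that coordinate, from a maximal coupling with $\mathcal N(y_{t,1}/2,1)$. The process $(y_t,u_t)$ then has law $\mathbb P_0$.

The difference between the two means is
$$\delta_t=(x_{t,1}-y_{t,1})/2+\beta u_{t,1}.$$
The coupling fails with conditional probability at most $|\delta_t|/2$. When it fails, the two variables lie on opposite sides of the midpoint of the means, so their difference has the sign of $\delta_t$. Consequently,
$$\mathbb E|x_{t+1,1}-y_{t+1,1}|=\mathbb E|\delta_t| .$$
It follows that $\mathbb E|\delta_t|\le\frac12\mathbb E|\delta_{t-1}|+\beta\,\mathbb E|u_{t,1}|$, with $\delta_0=0$. Hence $\sum_t\mathbb E|\delta_t|\le2\beta\sqrt{TU}$.

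The expected number of corruptions is therefore at most $\beta\sqrt{TU}\le o/4$. Now let the adversary become truthful after $o$ corruptions. By Markov's inequality, this changes the trajectory with probability at most $1/4$.

*Step 2: the policy applies too little control.* By Step 1 and Markov's inequality under $\mathbb P_0$,
$$\mathbb P\Big(\sum_t\|u_t\|^2\le4U\Big)\ge\frac12 .$$
Given the past, $x_{t,1}$ is Gaussian with variance one. So $\mathbb E\exp(-\sum_tx_{t,1}^2)\le3^{-T/2}$ and, for $T\ge10$,
$$\mathbb P\Big(\sum_tx_{t,1}^2<T/4\Big)\le e^{T/4}3^{-T/2}\le\frac18 .$$
Since $|K_{11}|\ge\beta/3$, with probability at least $3/8$ we have
$$\Big(\sum_t\|e_t\|^2\Big)^{1/2}\ge\frac{\beta\sqrt T}6-2\sqrt U .$$

If $U\le\beta^2T/576$, this gives $\mathcal D\ge\beta^2T/384$. Otherwise the uncorrupted system with $B=0$ already has $\mathcal D=U>\beta^2T/576$. In either case, (14) provides a system and an adversary with
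$$\mathrm{Reg}_T\ge\frac{\beta^2T}{768}-4n .$$
Finally, $\beta^2T\ge\frac1{32}\min\{T,(T+o^2)/U\}$, and (15) completes the proof. ∎

### 8.3 Proof of Corollary 4

The upper bound is Theorem 1 with $b=o$.

For the lower bound, fix a policy and let $\mathcal R$ be the positive part of its worst-case regret. Theorem 3 applies with $R_0=\mathcal R$ and gives
$$\mathcal R+4n\ge\frac{c\,T}{\mathcal R+n}.$$
So $\mathcal R\ge c'\sqrt T$ for an absolute constant $c'>0$, once $T/n^2$ is large. Theorem 2 gives $\mathcal R+4n\ge c\,o\log(eT/o)$. The two bounds together prove the claim. ∎
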